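\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wed}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}
\title{A Short Proof of the Characterization of Universal Bundles on Grassmannians of Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{}
\footnotetext{\noindent Mathematics Subject Classification 2020: 14J60, 14M15.\\
Keywords: universal bundles, splitting criteria, Serre duality.}}

\begin{abstract}
We give a short proof of the theorem of Arrondo and Malaspina that characterizes cohomologically the direct sums of twists of $\sO$, $Q$ and $\bigwedge^jS$ on a Grassmannian of lines. We order these bundles, take the first one that maps nontrivially to the given bundle, and show that any such map splits. No notion of regularity is needed.
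\end{abstract}

\section*{Introduction}

By Horrocks' criterion, a vector bundle on a projective space with no intermediate cohomology is a sum of line bundles. On quadrics one must also allow spinor bundles (\cite{Kn}). On Grassmannians the known criteria involve the cohomology of tensor products with the universal bundles, as in \cite{O} for sums of line bundles and in \cite{AG} for sums of universal bundles on $G(1,4)$. Arrondo and Malaspina (\cite[Theorem 3.3]{AM}) characterized in this way, on every $G(1,n)$, the direct sums of twists of $\sO$, of the rank two universal bundle $Q$, and of the exterior powers of the other universal bundle $S$. Arrondo and Tocino (\cite{AT}) later developed the method to treat sums of twists of symmetric powers of $Q$.

The only proof we know of the Arrondo--Malaspina theorem for all $n$ is the original one. It first builds a theory of regularity on $G(1,n)$, up to the global generation of regular sheaves. The failure of regularity then leads to three cases. One is settled by global generation, and each of the others by a separate criterion for direct summands. To prove these criteria, a class and its Serre dual are lifted through four exact sequences, and at each stage their product is identified with a generator of a cohomology group of a homogeneous bundle.

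Here we replace these steps by two observations. The first is that a nonzero morphism from a simple bundle splits as soon as \emph{some} natural map carries it to a nonzero class in top cohomology (Proposition \ref{split}). Nothing has to be computed about that map, so there are no products or generators to follow. The second is that global sections already tell us which summand to look for. We twist $E$ so that $H^0(E)=0\ne H^0(E(1))$, and take the first $N$ in the list
$$Q,\quad S,\quad \wed2S,\quad\dots,\quad\wed{n-1}S=\sO(1)$$
such that $E\otimes N$ has a nonzero section. Each obstruction to carrying this section to top cohomology then vanishes, either by hypothesis or by the choice of $N$.

The exact sequences we use, and the idea of combining them with Serre duality, come from \cite{AM}. Starting from the first twist with a section goes back to the usual proof of the splitting theorem on ${\bf P}^1$ (\cite[Theorem 2.1.1]{OSS}), and is done on $G(1,n)$, for line bundle summands, in \cite[Theorems 3.1 and 3.2]{AT}. The first observation is an elementary form of the standard argument relating Serre duality to almost split triangles (see \cite{RV}). Our contribution is to refine the choice of a twist to the list above, and to show that this formal argument then gives the whole theorem.

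In the first section we fix the notation and collect what we need about the universal bundles. In the second one we prove the splitting criterion. The last section contains the proof of the characterization (Theorem \ref{main}). We close by noting that the two criteria for direct summands of \cite{AM}, which we do not use, also follow from Proposition \ref{split}.

\section{Preliminaries}

We work over an algebraically closed field of characteristic zero. Fix $n\ge3$, put $m=n-1$, and let $G=G(1,n)$ be the variety of two-dimensional quotients of a vector space $V$ of dimension $m+2$. It carries the universal sequence
\begin{equation}\label{univ}
0\to S^\vee\to V\otimes\sO\to Q\to0,
\end{equation}
with $Q$ of rank $2$ and $S$ of rank $m$, both of determinant $\sO(1)$. We have $\dim G=2m$, the canonical bundle is $\omega=\sO(-m-2)$, and
$$(S^jQ)^\vee\cong S^jQ(-j),\qquad \wed jS^\vee\cong\wed{m-j}S(-1),$$
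where $S^jQ$ is the $j$-th symmetric power. We write $H^p_*(E)=\bigoplus_{k\in\mathbb Z}H^p(E(k))$.

For $0\le j\le m$, the surjection in \eqref{univ} gives the complex
\begin{equation}
0\to\wed jS^\vee\to\wed jV\otimes\sO\to\wed{j-1}V\otimes Q\to\dots\to V\otimes S^{j-1}Q\to S^jQ\to0.\tag{$R_j$}
\end{equation}
It is exact: a local splitting of \eqref{univ} decomposes it into the identity of $\wed jS^\vee$ and copies of the strands of positive degree of the Koszul complex $\wed\bullet Q\otimes S^\bullet Q$. Its dual is
\begin{equation}
0\to S^jQ(-j)\to V^*\otimes S^{j-1}Q(1-j)\to\dots\to\wed jV^*\otimes\sO\to\wed jS\to0.\tag{$R_j^\vee$}
\end{equation}
Joining $(R_j)\otimes\sO(-j)$ and $(R_j^\vee)$ along $S^jQ(-j)$, we obtain the exact sequence
\begin{equation}
0\to\wed{m-j}S(-j-1)\to K_{2j-1}\to\dots\to K_0\to\wed jS\to0,\tag{$C_j$}
\end{equation}
whose terms are, for $0\le i<j$,
\begin{equation}\label{terms}
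K_i=\wed{j-i}V^*\otimes S^iQ(-i),\qquad K_{2j-1-i}=\wed{j-i}V\otimes S^iQ(-j).
\end{equation}
For $j=0$ the three sequences reduce to the identity of $\sO$.

We will use the following part of Bott's theorem (\cite[Corollary 4.1.9]{W}), in which $\Sigma$ denotes a Schur functor. \emph{Let $\alpha\in\mathbb Z^2$ and $\beta\in\mathbb Z^m$ be non-increasing, and put $\nu=(\alpha,\beta)+(m+1,m,\dots,0)$. If $H^p(\Sigma^\alpha Q\otimes\Sigma^\beta S^\vee)\ne0$, then the entries of $\nu$ are distinct and $p$ is the number of pairs $r<s$ with $\nu_r<\nu_s$.} Part (ii) of the next statement is the easy implication of Theorem \ref{main}.

\begin{proposition}\label{bott}
\begin{enumerate}
\item[(i)] The bundles $S^jQ$ (for $j\ge0$) and $\wed jS$ (for $0\le j\le m$) are simple, i.e.\ their only endomorphisms are the scalars.
\item[(ii)] If $F=Q$ or $F=\wed jS^\vee$ with $0\le j\le m$, then $H^p_*(F\otimes S^iQ)=0$ for $0\le i\le m-2$ and $i<p<2m-i$.
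\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be one of the bundles in (i). By Schur's lemma, $N^\vee\otimes N$ is the sum of one copy of $\sO$ and of bundles $\Sigma^\alpha Q$ or $\Sigma^\beta S^\vee$ whose weights are nonzero with sum zero. These have $\alpha_2<0$ or $\beta_1>0$, so that $\nu_2\le\nu_3$ and they have no sections.

For (ii), suppose that $H^p(\wed jS^\vee\otimes S^iQ(k))\ne0$. Here $\nu$ consists of $x=k+i+m+1$, $y=k+m$ and the elements of $B=\{0,\dots,m\}\setminus\{m-j\}$ in decreasing order. Let $c\le i$ be the number of elements of $B$ strictly between $y$ and $x$. Since $x,y\notin B$, they cannot both lie in $\{0,\dots,m\}$. Hence either $x>m$ and $p=c$, or $y<0$ and $p=2m-c$. This proves (ii) for $\wed jS^\vee$.

If $j=0$, then $B$ is an interval, so $c$ is $0$ or $m$. Thus for $i\le m-1$ the twists of $S^iQ$ have cohomology only in degrees $0$ and $2m$. The case $F=Q$ now follows from $Q\otimes S^iQ\cong S^{i+1}Q\oplus S^{i-1}Q(1)$, where $S^{-1}Q=0$.
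\end{proof}

\section{Connecting maps and a splitting criterion on $G(1,n)$}

We will move cohomology classes along the above sequences in the usual way.

\begin{definition}\label{conn}
Cut an exact sequence of vector bundles
$$0\to N'\to K_{l-1}\to\dots\to K_0\to N\to0$$
into short exact sequences $0\to Z_{t+1}\to K_t\to Z_t\to0$, with $Z_0=N$ and $Z_l=N'$, and tensor them with a vector bundle $E$. The composition of their coboundaries is the \emph{connecting map}
$$H^p(E\otimes N)\to H^{p+l}(E\otimes N').$$
\end{definition}

This map is natural in $E$. By the long exact sequences of cohomology, it is injective if $H^{p+t}(E\otimes K_t)=0$ for all $t$, and surjective if $H^{p+t+1}(E\otimes K_t)=0$ for all $t$.

\begin{proposition}\label{split}
Let $N$ be a simple vector bundle on $G$, and let
$$\delta_E:H^0(E\otimes N)\to H^{2m}(E\otimes N\otimes\omega)$$
be linear maps, natural in the vector bundle $E$. If $f\in H^0(E\otimes N)=\Hom(N^\vee,E)$ satisfies $\delta_E(f)\ne0$, then $f$ embeds $N^\vee$ as a direct summand of $E$.
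\end{proposition}

\begin{proof}
Consider the map induced by $f$,
$$f_*:H^{2m}(N^\vee\otimes N\otimes\omega)\to H^{2m}(E\otimes N\otimes\omega).$$
By naturality $\delta_E(f)=f_*(\delta_{N^\vee}(\mathrm{id}))$, so $f_*\ne0$. The transpose of $f_*$ under Serre duality is
$$\Hom(E,N^\vee)\to\Hom(N^\vee,N^\vee),\qquad g\mapsto g\circ f.$$
Hence some $g\circ f$ is nonzero, and it is a scalar because $N$ is simple.
\end{proof}

\section{Characterization of the sums of universal bundles on $G(1,n)$}

We begin by writing the hypotheses of \cite[Theorem 3.3]{AM} in one line. They ask that $H^p_*(E\otimes S^iQ)=0$ in the following cases:
\begin{enumerate}
\item[(a)] $p=i+1$, with $0\le i\le m-2$;
\item[(b)] $p=2m-1-i$, with $0\le i\le m-2$;
\item[(c)] for each $j=1,\dots,m-1$: $p=2m-1-2j-i$ with $0\le i\le m-1-j$, and $p=2m-2j+i$ with $0\le i\le j-1$;
\item[(d)] $p=i+2$ and $p=2m-2-i$, with $0\le i\le m-2$.
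\end{enumerate}
For a fixed $i\le m-2$, case (b) and the first half of (c) give $p=i+1,i+3,\dots,2m-1-i$. The second half of (c) gives $p=i+2,i+4,\dots,2m-2-i$, and (a) and (d) add nothing. Therefore (a)--(d) say exactly that
\begin{equation}\label{hyp}
H^p_*(E\otimes S^iQ)=0\qquad\text{for }\ 0\le i\le m-2\ \text{ and }\ i<p<2m-i.\tag{$*$}
\end{equation}
(Ottaviani's criterion has a similar shape; see \cite[Theorem 3.3]{AT}.) This condition has the following effect on connecting maps.

\begin{proposition}\label{maps}
Let $E$ satisfy \eqref{hyp}, let $0\le j\le m-1$ and let $k\in\mathbb Z$.
\begin{enumerate}
\item[(i)] For $p=0,1$, the sequence $(R_j^\vee)$ gives a surjection
$$H^p(E\otimes\wed jS(k))\to H^{p+j}(E\otimes S^jQ(k-j)).$$
\item[(ii)] For $1\le p\le 2m-2j$, the sequence $(C_j)$ gives an injection
$$H^p(E\otimes\wed jS(k))\to H^{p+2j}(E\otimes\wed{m-j}S(k-j-1)).$$
\end{enumerate}
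\end{proposition}

\begin{proof}
By \eqref{terms}, it suffices that for $0\le i<j$ the twists of $E\otimes S^iQ$ have no cohomology in degree $p+i+1$ for (i), and in degrees $p+i$ and $p+2j-1-i$ for (ii). We have $i\le m-2$, and these degrees lie strictly between $i$ and $2m-i$.
\end{proof}

\begin{theorem}[Arrondo--Malaspina]\label{main}
For $n\ge3$, a vector bundle $E$ on $G(1,n)$ satisfies {\rm(a)--(d)}, that is \eqref{hyp}, if and only if it is a direct sum of twists of the bundles $\sO$, $Q$ and $\wed jS$, $1\le j\le n-2$.
\end{theorem}

\begin{proof}
Such direct sums satisfy \eqref{hyp} by Proposition \ref{bott}(ii). Conversely, let $E\ne0$ satisfy \eqref{hyp}. This condition passes to twists and direct summands, so by induction on the rank it is enough to split off one bundle of the stated kind.

Twist $E$ so that $H^0(E)=0$ and $H^0(E(1))\ne0$. Let $N$ be the first bundle in the list
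$$Q,\quad S,\quad\wed2S,\quad\dots,\quad\wed mS=\sO(1)$$
with $H^0(E\otimes N)\ne0$. Then $N$ is simple, and $N^\vee$ is of the stated kind. By Proposition \ref{split}, we only need an injective composition of connecting maps from $H^0(E\otimes N)$ to $H^{2m}(E\otimes N(-m-2))$.

\medskip

Suppose that $N=Q$. As $S^\vee\cong\wed{m-1}S(-1)$, the sequence \eqref{univ}, the sequence $(C_{m-1})$ and the dual of \eqref{univ} give
$$H^0(E\otimes Q)\to H^1(E\otimes S^\vee)\to H^{2m-1}(E\otimes S(-m-1))\to H^{2m}(E\otimes Q(-m-2)).$$
The first map is injective because $H^0(E)=0$, the second by Proposition \ref{maps}(ii), and the third because $H^{2m-1}_*(E)=0$.

\medskip

Suppose that $N=\wed jS$ with $1\le j\le m$. The sequences $(C_j)$ and $(C_{m-j})$ give
$$H^0(E\otimes\wed jS)\to H^{2j}(E\otimes\wed{m-j}S(-j-1))\to H^{2m}(E\otimes\wed jS(-m-2)).$$
The second map is injective by Proposition \ref{maps}(ii). By \eqref{terms}, the first is injective if
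$$H^i(E\otimes S^iQ(-i))=0\quad\text{and}\quad H^{2j-1-i}(E\otimes S^iQ(-j))=0\qquad\text{for }0\le i<j.$$
By Proposition \ref{maps}(i), the group on the left is a quotient of $H^0(E\otimes\wed iS)$, which is zero by the choice of the twist and of $N$. The group on the right vanishes by \eqref{hyp} unless $i=m-1$ and $j=m$. In that case it is $H^m(E\otimes S^{m-1}Q(-m))$, which is a quotient of $H^1(E\otimes S^\vee)$, again by Proposition \ref{maps}(i). Now \eqref{univ} gives the exact sequence
$$H^0(E\otimes Q)\to H^1(E\otimes S^\vee)\to V\otimes H^1(E).$$
Its first term is zero because $Q$ precedes $N$, and its last term is zero by \eqref{hyp}. Hence $H^1(E\otimes S^\vee)=0$, which completes the proof.
\end{proof}

\begin{example}
The first two cases are the earlier results singled out in \cite{AM}. For $n=3$, condition \eqref{hyp} is the absence of intermediate cohomology on the four-dimensional quadric, whose spinor bundles are $Q$ and $S$ up to twist (\cite{Kn}). For $n=4$ it asks in addition that $H^p_*(E\otimes Q)=0$ for $p=2,3,4$, and the summands are the twists of $\sO$, $Q$, $S$ and $S^\vee$ (\cite{AG}).
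\end{example}

\begin{remark}
Proposition \ref{split} also gives criteria with finitely many vanishings. In Definition \ref{conn}, take $N$ simple, $N'=N\otimes\omega$ and $l=2m$, and suppose that for some $q$
$$H^q(E\otimes Z_q)\ne0,\qquad H^{t+1}(E\otimes K_t)=0\ \ (t<q),\qquad H^t(E\otimes K_t)=0\ \ (t\ge q).$$
The connecting map from $H^0(E\otimes N)$ is then a surjection onto $H^q(E\otimes Z_q)$ followed by an injection. It is therefore nonzero, and $N^\vee$ is a direct summand of $E$. For $1\le j\le m-1$, the displayed conditions become the hypotheses of Theorems 3.1 and 3.2 of \cite{AM}, respectively, with the following choices:
\begin{itemize}
\item $N=\wed jS^\vee$ and $q=m-j$, joining $(C_{m-j})\otimes\sO(-1)$ and $(C_j)\otimes\sO(j-m-2)$;
\item $N=S^jQ(-j)$ and $q=m$, joining $(R_j)\otimes\sO(-j)$, $(C_{m-j})\otimes\sO(-j-1)$ and $(R_j^\vee)\otimes\omega$.
\end{itemize}
\end{remark}

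\end{document}
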